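# Inner-Kan presheaves on Γ, Δ^{×n} and Θ_n in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watson showed that 2-reduced inner-Kan presheaves on $\Gamma$, $\Delta\times\Delta$ and $\Theta_2$ are the nerves of two-dimensional categorical structures. We determine what inner-Kan presheaves on $\Gamma$, $\Delta^{\times n}$ and $\Theta_n$ model for every $n$, both with no uniqueness condition and with $k$-reducedness for any $k\ge1$. In particular, we prove Watson's conjecture that inner-Kan $\Gamma$-sets model $E_\infty$-spaces, and we show that discrete $\Gamma$-sets model all connective spectra.

## 1. Introduction

A *$\Gamma$-set* is a functor $X$ from finite pointed sets to sets such that $X(*)$ is a point. Put $\Gamma^n(T)=T^n$, and let $\partial\Gamma^n$ consist of the tuples that contain the base point or a repeated entry. Watson's *inner horns* [W, §5.3] are
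$$\Lambda^{p,q}=\partial\Gamma^p\times\Gamma^q\ \cup\ \Gamma^p\times\partial\Gamma^q\ \subset\ \Gamma^{p+q}\qquad(p,q\ge1).$$

Throughout, $\mathcal C$ denotes $\Delta^{\times n}$ or $\Theta_n$, with $n\geq 1$. An inner horn of $c\in\mathcal C$ is the union of all its codimension-one faces except one inner face.

A presheaf is *inner-Kan* if every inner horn in it has a filler. It is *$k$-reduced* if, moreover, fillers are unique for the horns that omit only cells of dimension $\ge k$. An inner-Kan $\Gamma$-set is *Kan* if it also has fillers for the *shear map* $\Gamma^1\vee\Gamma^1\to\Gamma^2$, with components $t\mapsto(t,*)$ and $t\mapsto(t,t)$.

### Previous results

Extending work of Duskin, Watson [W] identified the 2-reduced inner-Kan presheaves on $\Gamma$, $\Delta^{\times2}$ and $\Theta_2$. They are the nerves of symmetric monoidal groupoids, Verity double categories and fancy bicategories, respectively. He proposed the higher-dimensional versions as models of higher categories, and conjectured model structures for $\Gamma$ and $\Theta_n$ [W, §§7.1–7.2].

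Presheaves of sets are known to model $E_\infty$-spaces and connective spectra when $\Gamma$ is replaced by the category of trees (Heuts [H], Bašić–Nikolaus [BN], Boavida de Brito–Moerdijk [BM]). The models on $\Gamma$ itself use presheaves of spaces [BF].

For $\Delta$, the theory is due to Joyal and Joyal–Tierney [JT]. Ara [A] used Cisinski's theory to construct model structures on $\Theta_n$-sets and compare them with Rezk's [R]. For $n=2$, Maehara [M], building on Oury [O], characterized Ara's fibrant objects by inner horns and equivalence extensions, and also treated Watson's horns. Gindi [G] treated general $n$ for horns in the outermost direction.

### Results

Let $\delta$ regard a presheaf of sets as a discrete simplicial presheaf. Normal monomorphisms are defined in §3.

**Theorem A.**

1. $\Gamma$-sets have a left proper combinatorial model structure whose cofibrations are the normal monomorphisms and whose fibrant objects are exactly the inner-Kan $\Gamma$-sets. The fibrations between these are the maps with the right lifting property for inner horns. The functor $\delta$ is a left Quillen equivalence to the model structure for special $\Gamma$-spaces, and it preserves and reflects weak equivalences.
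2. There is a second such structure whose weak equivalences are the stable equivalences and whose fibrant objects are exactly the Kan $\Gamma$-sets. Here $\delta$ is a left Quillen equivalence to the stable model structure of [BF], which presents connective spectra.
3. The simplicial set $X(S^1)$ of an inner-Kan $\Gamma$-set $X$ is a quasi-category.

Part 1 is the main conjecture of [W], and part 3 is the conjecture in [W, §5.4].

For presheaves on $\mathcal C$, let $E^m(c)$ be the set of functions from the vertices of $c$ to $\{0,\dots,m\}$, and put $I=E^1$. The *Segal maps* are the spine inclusions for $\Theta_n$, and the spine inclusions in one variable at a time for $\Delta^{\times n}$. Let $\mathcal M_{\mathcal C}$ be the injective model structure on simplicial presheaves, localized at the Segal maps and the single map $\{0\}\subset I$.

**Theorem B.** Presheaves on $\mathcal C$ have a model structure whose cofibrations are the monomorphisms and whose fibrant objects are exactly the inner-Kan presheaves. The functor $\delta$ is a left Quillen equivalence to $\mathcal M_{\mathcal C}$.

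Watson's conjecture for $\Theta_n$ omits the map $\{0\}\subset I$, and is false in that form. Segal maps are bijective on vertices, so the weak equivalences they generate preserve the homotopy type of the space of vertices. The constant presheaf $S^1$ is therefore not equivalent to any $\delta X$.

Call a representable *elementary* if it has positive dimension and no inner horn. These are $\Gamma^1$, the cubes of $\Delta^{\times n}$, and the globes of $\Theta_n$.

**Theorem C.** Let $k\ge1$, and let $Y$ be a fibrant special $\Gamma$-space or a fibrant object of $\mathcal M_{\mathcal C}$. Then $Y$ is weakly equivalent to a $k$-reduced inner-Kan presheaf if and only if, for every elementary $c$, the fibres of $Y(c)\to\operatorname{Map}(\partial c,Y)$ are $\max(k-\dim c,0)$-truncated.

Thus $k$-reduced inner-Kan $\Gamma$-sets model exactly the symmetric monoidal $(k-1)$-groupoids. The case $k=n=2$ is the homotopical form of Watson's three main theorems. We do not reprove their strict algebraic form.

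To my knowledge, the following are new: Theorem A; Theorem C for $\Gamma$ and for $n\geq2$, beyond Watson's cases; and the identification of the fibrant objects in Theorem B for $\Delta^{\times n}$ with $n\ge2$ and for $\Theta_n$ with $n\ge3$. The rest of Theorem B is within reach of the methods of [A, M].

## 2. Preliminaries

A *horn complex* is a transfinite composite of pushouts of inner horns. An *anodyne* map is a retract of a horn complex. An *inner fibration* is a map with the right lifting property for inner horns. We write $\square$ for the cartesian pushout-product. We recognize pushouts as follows.

**(P)** If a map $B\to B'$ sends $A\subset B$ into $A'\subset B'$, and sends $B\setminus A$ bijectively onto $B'\setminus A'$, then $A'\subset B'$ is a pushout of $A\subset B$.

We need four facts about simplicial sets. The first two are Joyal's [L, 2.3.2.4 and 2.1.3.3].

* **(S1)** The pushout-product of an inner anodyne map and a monomorphism is inner anodyne.
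* **(S2)** A left fibration over a Kan complex is a Kan fibration.
* **(S3)** For $0<i<m$, the inclusion of the spine $\mathrm{Sp}^m\subset\Lambda^m_i$ is built from inner horns of dimension $<m$. Also, $O^m=d_0\Delta^m\cup d_m\Delta^m\subset\Delta^m$ is inner anodyne for $m\geq2$.
* **(S4)** For $0\le i<m$, the inclusion $\{0\}\subset\Lambda^m_i$ is built from horns $\Lambda^r_j$ with $j<r<m$.

For (S3), pair the faces with least vertex $a$ and greatest vertex $b\ge a+2$ by adding or deleting a fixed vertex between $a$ and $b$. Use the vertex $i$ when $(a,b)=(0,m)$. Attach the pairs in order of $b-a$, then of dimension. For (S4), pair faces by adding or deleting $0$. If $i>0$, the faces $\{1,\dots,m\}$ and $\{1,\dots,m\}\setminus i$ remain, and are attached last.

Let $\mathcal E$ be the category of $\Gamma$-sets or of presheaves on $\mathcal C$. Its *cofibrations* are the normal monomorphisms in the first case and all monomorphisms in the second. They are the cell complexes of the maps $\partial c\subset c$.

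Simplicial objects in $\mathcal E$ have a *strict* model structure, which is simplicial, proper and combinatorial ([BF, §3], [BR]). Its weak equivalences are objectwise, and $\delta$ preserves and reflects cofibrations. A map $Y\to Y'$ is a fibration when each map
$$Y(c)\to\operatorname{Map}(\partial c,Y)\times_{\operatorname{Map}(\partial c,Y')}Y'(c)$$
is a Kan fibration. For $\mathcal C$ this is the injective structure.

For $\Gamma$, the *special* structure is the localization at the maps $\Gamma^p\vee\Gamma^q\subset\Gamma^{p+q}$. The *stable* structure is the further localization at the shear map. Its fibrant objects are the special fibrant $Y$ for which $\pi_0Y(\Gamma^1)$ is a group.

**Proposition 2.1.** Let $\mathcal M$ be a left Bousfield localization of the strict structure at a set of maps. Suppose that $\delta f$ is a weak equivalence whenever $f$ has the right lifting property for cofibrations. Then $\mathcal E$ has a left proper combinatorial model structure whose cofibrations and weak equivalences are created by $\delta$. Moreover $\delta Y_0\to Y$ is a weak equivalence for every fibrant $Y$, and $\delta\dashv(-)_0$ is a Quillen equivalence.

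*Proof.* A left adjoint from a locally presentable category to a combinatorial model category creates a combinatorial model structure under exactly this hypothesis [BH+, Theorem 2.23]. Left properness is inherited.

Let $Y$ be fibrant. A vertex map $Y_m\to Y_0$ has the right lifting property for cofibrations, so its section $Y_0\to Y_m$ is a weak equivalence. Since $Y\simeq\operatorname{hocolim}_m\delta Y_m$, the counit $\delta Y_0\to Y$ is a weak equivalence. Hence $\delta B\to Y$ is a weak equivalence if and only if $B\to Y_0$ is. ∎

The main work is to exhibit every inner-Kan presheaf as $Y_0$ for a fibrant $Y$.

## 3. Γ-sets

### Cells and rectangles

For pointed subsets $T',T''\subset T$, the retraction $T\to T'$ collapsing the complement sends $T''$ into $T'\cap T''$. So for $\Gamma$-sets $A\subset B$ we have $B(T')\subset B(T)$ and
$$B(T')\cap B(T'')=B(T'\cap T''),\qquad A(T)\cap B(T')=A(T').\tag{1}$$
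Each $x\in B(T)$ therefore has a smallest *support* $T'\subset T$. Its *dimension* is $|T'|-1$.

An inclusion $A\subset B$ is *normal* if every automorphism of $T$ that fixes some $x\in B(T)\setminus A(T)$ fixes the support of $x$ pointwise. Filtering by dimension shows that these are exactly the cell complexes of the maps $\partial\Gamma^n\subset\Gamma^n$, $n\geq1$.

Call $B$ normal if $*\subset B$ is normal. Then $B$ is partitioned into the base point and *open cells*, which are copies of $\Gamma^n\setminus\partial\Gamma^n$. Every subobject is a union of such pieces. Subobjects and finite products of normal $\Gamma$-sets are normal.

A *rectangle* in $P\times Q$ is a product of subobjects of $P$ and $Q$.

**Lemma 3.1.** Let $P,Q$ be normal, and let $P\vee Q\subset K\subset L\subset P\times Q$, where $K$ and $L$ are unions of rectangles. Then $K\subset L$ is a horn complex, with one horn $\Lambda^{p,q}$ for each product of an open $p$-cell and an open $q$-cell in $L\setminus K$.

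*Proof.* The set $L\setminus K$ is a disjoint union of such products, with $p,q\ge1$. The product of the two characteristic maps sends $\Gamma^{p+q}\setminus\Lambda^{p,q}$ bijectively onto the given piece. It sends $\Lambda^{p,q}$ into pieces of $L$ with smaller $p+q$. Attach the pieces in order of $p+q$ and apply (P). ∎

There are three consequences.

* The pushout-product of *any* two inclusions of normal $\Gamma$-sets is a horn complex.
* If $A\subset B$ is anodyne and $B,P$ are normal, then $A\times P\subset B\times P$ is anodyne. Factor it through $A\times P\cup B\times *$.
* Inner horns are special equivalences. Indeed, $\Gamma^p\vee\Gamma^q\subset\Lambda^{p,q}$ is built from smaller horns, so induction and two-out-of-three apply.

### Cancellation

Write $\operatorname{diag}Z$ for the diagonal in $Z\times Z$.

**Lemma 3.2.** If $A$ is normal and $A\subset Z$ is a horn complex, then the inclusion
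$$A\times Z\ \cup\ Z\times *\ \cup\ \operatorname{diag}Z\ \subset\ Z\times Z$$
is anodyne.

*Proof.* Let $(Z_\alpha)$ be the horn filtration, and put $N_\alpha=Z_\alpha\times Z\cup Z\times*\cup\operatorname{diag}Z$. Suppose that $Z_{\alpha+1}$ is obtained by attaching $\Lambda=\Lambda^{p,q}\subset G=\Gamma^p\times\Gamma^q$. Put $U=Z_{\alpha+1}\setminus Z_\alpha$. Pass from $N_\alpha$ to $N_{\alpha+1}$ by adding, in order,
$$U\times(Z_\alpha\setminus*),\qquad(U\times U)\setminus\operatorname{diag}Z,\qquad U\times(Z\setminus Z_{\alpha+1}).$$
By (P), the first and third steps are pushouts of pushout-products of inclusions of normal $\Gamma$-sets. The second is a pushout of
$$\Lambda\times G\ \cup\ G\times\Lambda\ \cup\ \operatorname{diag}G\ \subset\ G\times G.$$
Regroup $G\times G$ as $P\times Q$, with $P=\Gamma^p\times\Gamma^p$ and $Q=\Gamma^q\times\Gamma^q$. The first two terms are unions of rectangles and contain $P\vee Q$. The third is the rectangle $\operatorname{diag}\Gamma^p\times\operatorname{diag}\Gamma^q$. So Lemma 3.1 applies to all three steps. ∎

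Call a map *acyclic* if it has the left lifting property for all inner fibrations between inner-Kan $\Gamma$-sets. Acyclic maps form a weakly saturated class containing the anodyne maps. The next lemma is an analogue of the right cancellation property used in [JT, St].

**Lemma 3.3.** Let $A\subset B\subset C$ be normal. If $A\subset B$ and $A\subset C$ are acyclic, then so is $B\subset C$.

*Proof.* Let $f:X\to X'$ be an inner fibration between inner-Kan objects. Let $x:B\to X$ and $y:C\to X'$ satisfy $fx=y|_B$. Choose $h:C\to X$ over $y$ with $h|_A=x|_A$.

Choose a horn complex $B\subset\hat B$ with $\hat B$ inner-Kan. Extend $y|_B$ to $\hat y:\hat B\to X'$. Then extend $x$ and $h|_B$ to maps $\hat x,\hat h:\hat B\to X$ over $\hat y$. Factor $A\to\hat B$ as a horn complex $A\subset Z$ followed by an inner fibration $r:Z\to\hat B$. Since $A\subset B$ is acyclic, there is a map $s:B\to Z$ under $A$ and over $\hat B$.

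By Lemma 3.2 there is a map $H:Z\times Z\to X$ over $\hat yr\,\mathrm{pr}_1$ with
$$H(a,z)=x(a)\ \ (a\in A),\qquad H(z,*)=\hat hr(z),\qquad H(z,z)=\hat xr(z).$$
Then $H'=H\circ(s\times s)$ lies over $y\,\mathrm{pr}_1$ and satisfies
$$H'(b,*)=h(b),\qquad H'(*,b)=*,\qquad H'(b,b)=x(b).$$
Extend $H'$ by $h$ on $C\times*$ and by the base point on $*\times C$. By Lemma 3.1 it extends further to $C\times C$, over $y\,\mathrm{pr}_1$. Its restriction to the diagonal is the required lift. ∎

### The Γ-space of an inner-Kan Γ-set

Point $\Delta^1$ at $0$. A pointed map $(\Delta^1)_m\to T$ is a sequence $(t_0,\dots,t_m)$, where $t_i$ is its value on the map $[m]\to[1]$ that first equals $1$ at $i$. Put $t_{m+1}=*$. This makes $m\mapsto\Gamma^{m+1}$ cosimplicial, and all operators preserve $t_0$. Define
$$D^m=\Gamma^{m+1}/\{t_0=*\}.$$
This is a cosimplicial normal $\Gamma$-set with $D^0=\Gamma^1$.

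For $S\subset[m]$, the face $D^S\subset D^m$ consists of the base point and the sequences with $t_i=t_{i+1}$ for all $i\notin S$. Hence $D^S\cap D^{S'}=D^{S\cap S'}$ and $D^\varnothing=*$. The vertex $D^{\{0\}}\subset D^m$ is a pushout of $\Gamma^1\vee\Gamma^m\subset\Gamma^1\times\Gamma^m$, so it is anodyne.

Put $B\otimes\Delta^m=B\circ D^m$, the composite functor, and extend by colimits to define $B\otimes K$ for simplicial sets $K$. This preserves colimits in each variable, and $\Gamma^n\otimes\Delta^m=(D^m)^n$. By (1), for $K\subset\Delta^m$ and $A\subset B$,
$$B\otimes K=\bigcup_{S\text{ a face of }K}B\circ D^S,\qquad(A\otimes\Delta^m)\cap(B\otimes K)=A\otimes K.$$
So the pushout-products $\hat\otimes$ below are inclusions of subobjects of the normal $\Gamma$-sets $(D^m)^n$.

**Lemma 3.4.**

1. $(\Lambda^{p,q}\subset\Gamma^{p+q})\,\hat\otimes\,(\partial\Delta^m\subset\Delta^m)$ is anodyne.
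2. $(\partial\Gamma^n\subset\Gamma^n)\,\hat\otimes\,(\Lambda^m_i\subset\Delta^m)$ is acyclic for $0\le i<m$.

*Proof.* (1) Put $P=(D^m)^p$ and $Q=(D^m)^q$. The domain is the union of the rectangles $(\partial\Gamma^p\circ D^m)\times Q$, $P\times(\partial\Gamma^q\circ D^m)$, and $(D^S)^p\times(D^S)^q$ for $S\subsetneq[m]$. Apply Lemma 3.1.

(2) Let $v$ be $\{0\}\subset\Delta^m$, and let $b_n$ be $\partial\Gamma^n\subset\Gamma^n$. The map $\Gamma^n\otimes v$ is a product of $n$ anodyne maps between normal objects, so it is anodyne.

We first show by induction on $n$ that $b_n\hat\otimes v$ is acyclic. Since $\partial\Gamma^n$ is built from cells of dimension $<n$, the map $\partial\Gamma^n\otimes v$ is acyclic. The map $\Gamma^n\otimes v$ is a pushout of it followed by $b_n\hat\otimes v$. Apply Lemma 3.3.

Now induct on $m$. By (S4), $b_n\hat\otimes(\{0\}\subset\Lambda^m_i)$ is acyclic. The map $b_n\hat\otimes v$ is a pushout of it followed by the map in the statement. Apply Lemma 3.3 again. ∎

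Define a $\Gamma$-space $RX$ by $RX(\Gamma^n)_m=\operatorname{Hom}((D^m)^n,X)$. Then $(RX)_0=X$, and
$$\operatorname{Hom}(K,\operatorname{Map}(B,RX))=\operatorname{Hom}(B\otimes K,X).$$

**Corollary 3.5.** If $X$ is inner-Kan, then $RX$ is fibrant in the special structure. If $f$ is an inner fibration between inner-Kan objects, then $Rf$ is a fibration in that structure.

*Proof.* For normal $B$, Lemma 3.4(2) makes $\operatorname{Map}(B,RX)\to*$ a left fibration, so $\operatorname{Map}(B,RX)$ is a Kan complex by (S2). The same two facts then show that $RX$ is strictly fibrant and that $Rf$ is a strict fibration. Since $\Gamma^p\vee\Gamma^q\subset\Gamma^{p+q}$ is anodyne, Lemma 3.4(1) shows that $RX$ is special. Finally, a strict fibration between local fibrant objects is a fibration in the localization. ∎

### Proof of Theorem A

For normal $A\subset B$, define
$$\operatorname{Cyl}(A,B)=(B\times B)\sqcup_{A\times B}A,\tag{2}$$
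using the first projection. This is normal. The maps $b\mapsto(b,*)$ and $b\mapsto(b,b)$ embed $B\sqcup_AB$ in it, and both are sections of $\mathrm{pr}_1$. The first is a pushout of $(A\subset B)\square(*\subset B)$, hence a horn complex. So $\mathrm{pr}_1$ is a special equivalence.

We check the hypothesis of Proposition 2.1. Let $f:X'\to X$ have the right lifting property for normal monomorphisms.

* Suppose that $X$ and $X'$ are normal. Then $f$ has a section $s$, and $(\mathrm{id},sf)$ extends to $\operatorname{Cyl}(*,X')$. So $f$ is invertible in the special homotopy category.
* Suppose only that $X'$ is normal. For each $\Gamma^n\to X$, the pullback $X'\times_X\Gamma^n\subset X'\times\Gamma^n$ is normal, so its map to $\Gamma^n$ is a special equivalence. Objectwise, $f$ is the homotopy colimit of these maps over the category of elements of $X$, because the category of factorizations of a given element through representables has an initial object. The category of elements is itself contractible, so pointed and unpointed homotopy colimits agree. Hence $f$ is a special equivalence.
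* In general, the small object argument gives $g:X''\to X'$ with the same lifting property and $X''$ normal. Apply the previous case to $g$ and $fg$.

Proposition 2.1 now gives both model structures and both Quillen equivalences.

*Part 1.* Inner horns are trivial cofibrations. So fibrant objects are inner-Kan, and fibrations are inner fibrations. The converses follow by applying the right Quillen functor $(-)_0$ to Corollary 3.5.

*Part 2.* The shear map is a stable trivial cofibration, so fibrant objects are Kan. Conversely, if $X$ is Kan, a shear filler for $(x,*)$ gives an inverse of $x$ in $\pi_0RX(\Gamma^1)$. So $RX$ is stably fibrant, and $X=(RX)_0$ is fibrant.

*Part 3.* The left adjoint $\phi_!$ of $X\mapsto X(S^1)$ sends $\Delta^m$ to $\Gamma^m=\{t_0=*\}\subset\Gamma^{m+1}$. Its faces are again given by the equations $t_i=t_{i+1}$, so $\phi_!$ sends subcomplexes of $\Delta^m$ to the corresponding unions of faces. The spine goes to the wedge of the coordinate axes, whose inclusion in $\Gamma^m$ is anodyne by Lemma 3.1 and induction. By (S3), Lemma 3.3 and induction on $m$, the functor $\phi_!$ sends inner horns to acyclic maps. ∎

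**Remark.** Watson states his conjecture on all presheaves on $\Gamma$, requiring $X(*)=*$ only of the inner-Kan ones. That version follows by left-inducing once more, along the reflection $L$ that collapses $X(*)$ to a point. The maps $\varnothing\to*$ and $*\sqcup*\to*$ become cofibrations inverted by $L$. A map with the right lifting property for all cofibrations is therefore a disjoint union of trivial fibrations of $\Gamma$-sets. The functor $L$ sends it to a wedge of weak equivalences, so the model structure exists. Its fibrant objects satisfy $X(*)=*$, so they are the inner-Kan $\Gamma$-sets. Finally, $L$ is a Quillen equivalence because its counit is invertible.

## 4. Multisimplicial sets and Θ_n-sets

A *Segal equivalence* is a weak equivalence in the localization at the Segal maps alone. Every cell of a presheaf on $\mathcal C$ is uniquely a degeneracy of a nondegenerate cell [BR]. Write $\mathrm{pt}$ for the terminal object.

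**Proposition 4.1.**

1. Inner horns are Segal equivalences.
2. The pushout-product of a Segal map and a monomorphism is anodyne.
3. For $c\ne\mathrm{pt}$, the map $(\partial c\subset c)\square(\{0\}\subset I)$ is a horn complex whose horns omit only cells of dimension $\ge\dim c$.

### Proof of Theorem B from Proposition 4.1

For any $B$, the map $B\times\{0\}\subset B\times I$ is built from $\{0\}\subset I$ and the maps in part 3. By part 1 it is a weak equivalence in $\mathcal M_{\mathcal C}$. A map with the right lifting property for monomorphisms is an $I$-homotopy equivalence, so Proposition 2.1 applies. By part 1, fibrant objects are inner-Kan.

Conversely, let $X$ be inner-Kan, and put $RX(c)_m=\operatorname{Hom}(c\times E^m,X)$. Since $(RX)_0=X$, it suffices to show that $RX$ is fibrant.

By part 3, and because $\{0\}\subset I$ has a retraction, maps to $X$ extend along $u\square(\{0\}\subset I)$ for every monomorphism $u$.

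Let $j$ be the inclusion in $E^m$ of the union of the faces $E^{[m]\setminus l}$ for $l\ne i$. Define $E^m\times I\to E^m$ on vertices by $(x,0)\mapsto i$ and $(x,1)\mapsto x$. Together with the inclusion at $1$, this exhibits $j$ as a retract of $j\square(\{0\}\subset I)$. Hence maps to $X$ extend along $(\partial c\subset c)\square j$, which says that $RX$ is strictly fibrant.

The same extension property shows that $RX$ is local for $\{0\}\subset I$. It is local for the Segal maps by part 2. ∎

### Proof of Proposition 4.1 for Δ^{×n}

Write $\boxtimes$ for the external product. Up to permuting the variables, an inner horn is the external pushout-product of a simplicial inner horn and a boundary inclusion $\partial c'\subset c'$.

*Part 1.* Every presheaf $A$ in the other variables is a homotopy colimit of representables, so $\mathrm{Sp}^m\boxtimes A\subset\Delta^m\boxtimes A$ is a Segal equivalence. By (S3) and induction, so is $\Lambda^m_i\boxtimes A\subset\Delta^m\boxtimes A$ for $0<i<m$. Take $A=\partial c'$ and $A=c'$, and use two-out-of-three.

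*Part 2.* Segal maps are anodyne by (S3). Now use (S1) and the identity
$$(f\,\hat\boxtimes\,g)\square(f'\,\hat\boxtimes\,g')=(f\square f')\,\hat\boxtimes\,(g\square g').$$

*Part 3.* Let $c=[m_1,\dots,m_n]$, with $m_1>0$ say. A new cell of shape $[r_1,\dots,r_n]$ consists of surjections $[r_\alpha]\to[m_\alpha]$ and a nonzero array of zeros and ones indexed by $\prod[r_\alpha]$.

Cut the array into slices in direction 1. The first surjection divides these slices into $m_1+1\ge2$ nonempty blocks. The cell is nondegenerate in direction 1 exactly when adjacent slices within each block differ. Inserting or deleting a zero slice does not affect nondegeneracy in the other directions.

For a new nondegenerate cell, consider the first block containing a nonzero slice. If this is not the last block, call the cell *upper* when the block ends with a zero slice. If it is the last block, call the cell upper when the block begins with a zero slice. Deleting that slice is an inner face map. It gives a bijection from the upper cells to the other new nondegenerate cells.

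Attach these pairs in lexicographic order of the following triple, computed on the upper cell:
$$(r_2+\dots+r_n,\ \text{number of nonzero slices},\ r_1).$$
Consider any other codimension-one face of an upper cell, and suppose that it is new. If it is taken in another direction, the first index drops. If it deletes a nonzero slice, one of the first two indices drops. If it deletes another zero slice, there are two possibilities. Either two equal nonzero slices become adjacent within a block, and the underlying nondegenerate cell has smaller second index, or the face is upper with smaller $r_1$.

So each pair is attached along an inner horn. All new cells have dimension $\ge\dim c$. ∎

### Notation for Θ_n

Let $\Theta_0$ be the terminal category and $\Theta_n=\Delta\wr\Theta_{n-1}$ [Be]. Objects have the form $\theta=[p](c_1,\dots,c_p)$, of dimension $p+\sum\dim c_i$.

For presheaves $A_1,\dots,A_p$ on $\Theta_{n-1}$, Rezk [R] defines a presheaf $V[p](A)$ on $\Theta_n$. A cell of shape $[m](e_1,\dots,e_m)$ consists of a *type* $\sigma:[m]\to[p]$ and *components* $a_i\in A_i(e_l)$ for $\sigma(l-1)<i\le\sigma(l)$. Thus $\theta=V[p](c)$. A cell lies outside $\partial\theta$ exactly when $\sigma$ is surjective and no $a_i$ lies in $\partial c_i$. The spine is given by $\mathrm{Sp}\,\theta=\bigcup_iV[1](\mathrm{Sp}\,c_i)$ and $\mathrm{Sp}\,\mathrm{pt}=\mathrm{pt}$.

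Let $u_i:A_i'\subset A_i$ be inclusions, and let $O^p\subset K\subset\Delta^p$. Following [O, G], let $\langle K;u_1,\dots,u_p\rangle$ be the inclusion in $V[p](A)$ of the cells whose type is in $K$ or which have a component in some $A_i'$. By (P), this construction has the following property.

**(∗)** In each variable $u_i$, it sends pushouts to pushouts, retracts to retracts, and transfinite composites to transfinite composites of pushouts.

We also need a base change. Given further inclusions $v_j:B_j'\subset B_j$, put $W=V[p](A)\times V[q](B)$. We allow $q=0$, with $V[0]=\mathrm{pt}$. Let $W'\subset W$ consist of the cells whose type misses $(0,0)$ or $(p,q)$, or which have a component in some $A'_i$ or $B'_j$.

For a simplicial set $N$ over $\Delta^p\times\Delta^q$, let $W_N$ consist of the cells of $W$ together with a lift of their type to $N$. Define $W'_N$ likewise. Both preserve colimits in $N$. So
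$$\Phi(M\subset N)=(W_M\cup W'_N\subset W_N)$$
has property (∗) in the variable $M\subset N$. Comparing complements gives
$$\langle K;u\rangle\,\square\,\langle\partial\Delta^q;v\rangle=\Phi\big((K\subset\Delta^p)\square(\partial\Delta^q\subset\Delta^q)\big).\tag{3}$$

For a simplex $\omega:\Delta^m\to\Delta^p\times\Delta^q$, we have $W_{\Delta^m}=V[m](C)$, where $C_l$ is the product of the $A_i$ and $B_j$ crossed by the $l$-th edge of $\omega$. Let $K$ be $\partial\Delta^m$ or an inner horn. If $\omega$ misses $(0,0)$ or $(p,q)$, then $\Phi(K\subset\Delta^m)$ is invertible. Otherwise
$$\Phi(K\subset\Delta^m)=\langle K;w_1,\dots,w_m\rangle,\tag{4}$$
where $w_l$ is the pushout-product of the $u_i$ and $v_j$ crossed by the $l$-th edge. The empty pushout-product is $\varnothing\subset\mathrm{pt}$.

### Shuffles and horns

Take $W=c\times c'$, a product of representables, and put $\partial(c\times c')=\partial c\times c'\cup c\times\partial c'$. Each maximal lattice path $\omega$ gives a representable subpresheaf of dimension $\dim c+\dim c'$. Its top cell is a *shuffle*. In $\Theta_0$, the unique cell is the shuffle.

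Every cell of $c\times c'$ lies in a shuffle. A nondegenerate cell outside $\partial(c\times c')$ that is not a shuffle has a diagonal step, so it lies in at least two shuffles.

By induction on $n$, a nondegenerate cell of a product of representables has dimension at most the sum of their dimensions. The inequality is strict if an edge crosses more than one label. This gives the usual list of codimension-one faces of $[p](c)$:

* *vertical* faces, induced by a codimension-one face of one $c_i$;
* *horizontal* faces, of type $d_k$ with $0<k<p$, given by a shuffle of $c_k\times c_{k+1}$;
* the face $d_0$ if $c_1=\mathrm{pt}$, and the face $d_p$ if $c_p=\mathrm{pt}$.

The inner ones are the horizontal faces and the vertical faces induced by inner faces.

**Lemma 4.2.** The horn of an inner face $f$ of $\theta$ omits exactly two nondegenerate cells, namely $f$ and $\theta$.

*Proof.* We show by induction on $n$ that a cell $x=(\sigma;a_i)\in\partial\theta$ which is not a degeneracy of $f$ lies in a codimension-one face other than $f$. We include the case in which no $f$ is excluded.

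If $a_i$ is undefined for some $c_i\neq\mathrm{pt}$, then $x$ lies in all vertical faces at $i$, and there are at least two. Otherwise, if $\sigma$ misses $0$ or $p$, then $x$ lies in the face $d_0$ or $d_p$. So assume that all $a_i$ are defined.

If $\sigma$ misses a vertex $k$ and $f$ is not of type $d_k$, use a horizontal face. If some $a_i\in\partial c_i$, induction gives a suitable vertical face, unless $f$ is vertical at $i$ and $a_i$ is a degeneracy of its component.

By the assumption on $x$, just one case remains. The face $f$ is horizontal, $\sigma$ has image $[p]\setminus k$, and $(a_k,a_{k+1})$ lies outside $\partial(c_k\times c_{k+1})$ without being a degeneracy of the shuffle defining $f$. Then $(a_k,a_{k+1})$ lies in another shuffle. ∎

**Lemma 4.3.** For a simplicial shuffle $\omega$, the inclusion $\partial(\Delta^p\times\Delta^q)\subset(\Delta^p\times\Delta^q)\setminus\omega$ is inner anodyne. Here only $\omega$ and its degeneracies are removed.

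*Proof.* The nondegenerate simplices outside the boundary are the paths from $(0,0)$ to $(p,q)$ with east, north and diagonal steps. Each unit square lies above such a path, lies below it, or is cut by it. Deleting a vertex either lands in the boundary or makes one more square cut.

List the squares as $s_1,\dots,s_{pq}$ so that each square above $\omega$ follows its north and west neighbours, and each square below $\omega$ follows its south and east neighbours. Let $M_r$ consist of the boundary and the paths that differ from $\omega$ at one of $s_1,\dots,s_r$. These subcomplexes filter the given inclusion.

Suppose that $s_r$ is above $\omega$; the other case is symmetric. A path in $M_r\setminus M_{r-1}$ has the north and west neighbours of $s_r$ above it. So it either cuts $s_r$ or runs along the west and north sides of $s_r$. Pair the two kinds by deleting the north-west corner. Deleting any other vertex from a path of the second kind lands in $M_{r-1}$ or gives a shorter path of the second kind. In order of length, the pairs are therefore attached along inner horns. ∎

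Let $\mathcal B_0$ be the class of isomorphisms. Let $\mathcal B_n$ be the weakly saturated class generated by

* **(h)** the maps $\langle\Lambda^p_k;u_1,\dots,u_p\rangle$ with $0<k<p$;
* **(v)** the maps $\langle\partial\Delta^p;u_1,\dots,u_p\rangle$ with some $u_i\in\mathcal B_{n-1}$.

By (4), $\Phi$ sends inner anodyne maps into the weak saturation of (h). The next lemma extends results of [O, M, G].

**Lemma 4.4.**

(a) $\mathcal B_n$ is closed under pushout-product with monomorphisms.

(b) For each shuffle $e$, the inclusion $\partial(c\times c')\subset(c\times c')\setminus e$ lies in $\mathcal B_n$.

(c) For each inner horn $\Lambda\subset\theta$ there is $\Lambda'\subset\Lambda$ such that $\Lambda'\subset\Lambda$ and $\Lambda'\subset\theta$ lie in $\mathcal B_n$.

(d) Maps in $\mathcal B_n$ are anodyne.

(e) Spine inclusions lie in $\mathcal B_n$.

(f) Maps in $\mathcal B_n$ are Segal equivalences.

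*Proof.* We induct on $n$. The case $n=0$ is trivial.

(a) It suffices to treat (3), with $\langle K;u\rangle$ a generator. For (h), use (S1). For (v), attach the simplices one at a time. In each resulting map (4), some $w_l$ is a pushout-product of a map in $\mathcal B_{n-1}$ with monomorphisms. By induction that map is of type (v).

(b) Take all $u_i$ and $v_j$ to be boundary inclusions. By (P), the map is a pushout of $\Phi$ applied to the inclusion in Lemma 4.3.

(c) Let $b_i$ be $\partial c_i\subset c_i$. For the horizontal horn given by $k$ and $e$, let $\Lambda'\subset\theta$ be $\langle\Lambda^p_k;b_1,\dots,b_p\rangle$. By Lemma 4.2 and (P), $\Lambda'\subset\Lambda$ is a pushout of
$$\langle\partial\Delta^{p-1};b_1,\dots,b_{k-1},s,b_{k+2},\dots,b_p\rangle,\tag{5}$$
where $s$ is $\partial(c_k\times c_{k+1})\subset(c_k\times c_{k+1})\setminus e$. This has type (v), by (b) for $n-1$.

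A vertical horn is $\langle\partial\Delta^p;b_1,\dots,h,\dots,b_p\rangle$, with $h$ an inner horn of $\Theta_{n-1}$. Apply induction to $h$ and use (∗).

(d) By induction and (∗), type (v) reduces to vertical horns. By (∗), type (h) reduces to the maps $\langle\Lambda^p_k;b_1,\dots,b_p\rangle$. Each of these is a pushout of (5) followed by a horizontal horn.

(e) Put $W=V[p](A)$, with $q=0$. Over any simplex $\Delta^m\to\Delta^p$, an inner horn gives
$$(W_{\Lambda^m_k}\subset W_{\Delta^m})=\langle\Lambda^m_k;\varnothing\subset C_1,\dots,\varnothing\subset C_m\rangle.\tag{6}$$
So $W_{\mathrm{Sp}^p}\subset W$ lies in $\mathcal B_n$ by (S3). For $W=\theta$, the inclusion $\mathrm{Sp}\,\theta\subset W_{\mathrm{Sp}^p}$ is built from the maps $\langle\partial\Delta^1;\mathrm{Sp}\,c_i\subset c_i\rangle$. These have type (v) by induction.

(f) We first show, as in [R], that $W_{\mathrm{Sp}^p}\subset W$ is a Segal equivalence for all $A$. For representable $A_i$, use two-out-of-three in the factorization just given. If some $A_i$ is empty, the map is a disjoint union of two such maps with smaller $p$. In each $A_i$, both sides preserve monomorphisms, pushouts and filtered colimits. The claim follows by induction on $p$ and on skeleta, one variable at a time.

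By (S3), (6), induction on $p$ and two-out-of-three, the maps (h) with all $A'_i$ empty are Segal equivalences. Now apply (∗) to $\varnothing\subset A_i'\subset A_i$, one variable at a time. Two-out-of-three gives all maps (h).

For (v), induct on $p$. The functor $V[1]$ is left Quillen from $\Theta_{n-1}$-spaces to $\Theta_n$-spaces under two points, and it sends spines to spines. So it preserves Segal equivalences, which settles $p=1$.

For $p\ge2$, the map $\Phi(O^p\subset\Delta^p)$ is a Segal equivalence by (S3) and the case (h). It is a pushout of $\Phi(O^p\subset\partial\Delta^p)$ followed by $\langle\partial\Delta^p;u\rangle$. By (4) and (a), the first factor is built from maps (v) with smaller $p$. Two-out-of-three finishes the proof. ∎

### Proof of Proposition 4.1 for Θ_n

Part 1 follows from (c) and (f). Part 2 follows from (e), (a) and (d).

For part 3, let $\theta=[p](c)$ with $p\ge1$, and take $q=0$ and $u_i=b_i$. The map in question is $\Phi$ applied to the simplicial map $(\partial\Delta^p\subset\Delta^p)\square(\{0\}\subset I)$. The case $\Delta^{\times1}$ decomposes this simplicial map into inner horns $\Lambda^m_k$. In each of them, $\Delta^m$ surjects onto $\Delta^p$, and the vertex $k$ has the same image as a neighbour.

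So in (4) every $w_l$ is the boundary inclusion of a representable, and one of $w_k,w_{k+1}$ is $\varnothing\subset\mathrm{pt}$. The map $s$ in (5) is then invertible, so (4) is itself an inner horn. Its omitted face has dimension $m-1+\sum\dim c_i\ge\dim\theta$. ∎

## 5. Proof of Theorem C

Write $F_c$ for a fibre of $Y(c)\to\operatorname{Map}(\partial c,Y)$. We show that both conditions in the theorem are equivalent to the following one.

**(T)** Every $F_c$ with $\dim c\ge k$ is homotopy discrete.

This condition is invariant under weak equivalences between fibrant objects.

### (T) is equivalent to the condition on elementary objects

Let $\Lambda\subset c$ be an inner horn. For $c=\Gamma^d$, take $\Lambda^{1,d-1}$. Then $\partial c$ is obtained from $\Lambda$ by attaching $r$ copies of a representable $c'$ of dimension $\dim c-1$ along their boundaries. Here $r=d-1$ for $\Gamma^d$, and $r=1$ otherwise.

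The map $Y(c)\to\operatorname{Map}(\Lambda,Y)$ is a trivial fibration. So for a vertex $y\in Y(c)$ with omitted faces $y_1,\dots,y_r$, the long exact sequence gives
$$\pi_j(F_c,y)\cong\prod_{i=1}^r\pi_{j+1}(F_{c'},y_i)\qquad(j\ge1).\tag{7}$$
By induction on dimension, the truncation bound for elementary objects implies the same bound for all $c$ of positive dimension. This gives (T).

Conversely, every $c'$ of positive dimension occurs in this way for some $c$ whose omitted faces have a common retraction $c\to c'$. For $\Gamma$, forget the first coordinate. For $\Delta^{\times n}$, use $s_0$ in a direction of positive degree. For $\Theta_n$, use $[p+1](\mathrm{pt},c_1,\dots,c_p)$. So in (7) we can take all $y_i$ equal to any given vertex of $Y(c')$. Descending induction from dimension $k$ shows that (T) implies the truncation bound.

### A k-reduced presheaf satisfies (T)

Let $X$ be $k$-reduced. By Proposition 2.1 we may take $Y=RX$.

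Let $A\subset B$ be an inclusion of cofibrant objects whose new cells have dimension $\ge k$. Define $\operatorname{Cyl}(A,B)$ by (2) for $\Gamma$, and as $(B\times I)\sqcup_{A\times I}A$ for $\mathcal C$. By Lemma 3.1 or Proposition 4.1(3), the first inclusion $B\subset\operatorname{Cyl}(A,B)$ is built from horns omitting only cells of dimension $\ge k$. Maps to $X$ extend uniquely along it. Hence every map $\operatorname{Cyl}(A,B)\to X$ factors through the projection to $B$. Also, the new cells of $B\sqcup_AB\subset\operatorname{Cyl}(A,B)$ again have dimension $\ge k$.

Let $\dim c\ge k$. Put $S_{-1}=\partial c$ and $B_0=c$, and define
$$S_m=B_m\sqcup_{S_{m-1}}B_m,\qquad B_{m+1}=\operatorname{Cyl}(S_{m-1},B_m).$$
Every map $B_m\to X$ factors through the weak equivalence $B_m\to c$. For $m\ge1$, the two halves of $S_m$ share a copy of $B_0$. So every map $S_m\to X$ also factors through $c$.

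Fix $f:\partial c\to X$, and let $F(K)$ be the fibre of $\operatorname{Map}(K,Y)\to\operatorname{Map}(\partial c,Y)$ over $f$. Then $F(B_m)\simeq F(c)$, and $F$ turns the pushouts defining $S_m$ into homotopy pullbacks. By induction, $F(c)\to F(S_m)$ is equivalent to the inclusion of the constant maps $F(c)\to\operatorname{Map}(S^m,F(c))$. We have just shown that it is surjective on vertices for $m\ge1$. So $F(c)$ is homotopy discrete.

### (T) gives a k-reduced model

A map of simplicial sets with homotopy discrete homotopy fibres factors functorially as a weak equivalence followed by a covering map. To obtain this, replace it functorially by a Kan fibration and take fibrewise $\pi_0$.

We construct an objectwise equivalence $Y\to Y'$, with $Y'$ strictly fibrant, such that the matching maps of $Y'$ in dimensions $\ge k$ are coverings. Put $Y'=Y$ in dimensions $<k$.

Suppose that $Y'$ is constructed below dimension $d\geq k$, and let $\dim c=d$. To extend $Y'$ to $c$ is to factor the map $L_cY'\to M_cY'$ from the latching object to the matching object, equivariantly for $\operatorname{Aut}(c)$ [BF, BeM].

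The map $M_cY\to M_cY'$ is a weak equivalence, by fibrancy in lower dimensions. All latching maps are injective, by (1) or [BR]. So latching objects are homotopy colimits, and $L_cY\to L_cY'$ is a weak equivalence. Hence
$$Y(c)\to P=L_cY'\sqcup_{L_cY}Y(c)$$
is a weak equivalence. By (T), $P\to M_cY'$ has homotopy discrete homotopy fibres. Let $P\to Y'(c)\to M_cY'$ be its functorial factorization. Functoriality gives equivariance, which completes the induction.

The object $Y'$ is fibrant. So $X=Y'_0$ is inner-Kan, and $\delta X\simeq Y$ by Proposition 2.1. Suppose that a horn $\Lambda\subset c$ omits only cells of dimension $\ge k$. Then $Y'(c)\to\operatorname{Map}(\Lambda,Y')$ is a finite composite of pullbacks of coverings. It is also a trivial fibration, hence an isomorphism. Taking vertices shows that $X$ is $k$-reduced. ∎

## 6. Symmetric monoidal higher categories

Call a $\mathcal C^{\mathrm{op}}$-diagram $X$ of $\Gamma$-sets *inner-Kan* if

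1. each matching map $X(c)\to X(\partial c)$ is an inner fibration, and
2. for each inner horn $\Lambda\subset c$, the map $X(c)\to X(\Lambda)$ has the right lifting property for all $\partial\Gamma^p\subset\Gamma^p$.

For $\mathcal C=\Delta^{\times n}$, this is Watson's condition on presheaves on $\Gamma\times\Delta^{\times n}$ [W, §7.1] that are a point in $\Gamma$-degree zero.

**Corollary D.** These diagrams are exactly the fibrant objects of a model structure that presents Segal $\mathcal C$-objects in $E_\infty$-spaces, with no completeness condition.

*Proof.* By Theorem A(1) and induction on dimension, condition 1 says that $X$ is Reedy fibrant. Condition 2 then says that each $X(c)\to X(\Lambda)$ is a weak equivalence.

The underlying-space functor $R(-)(\Gamma^1)$ preserves limits. Between fibrant objects it preserves fibrations, and it preserves and reflects weak equivalences. So condition 2 says that the underlying $\mathcal C$-space is local for inner horns. By Proposition 4.1(1) and (2), this is the Segal condition. The required structure is therefore the localization of the Reedy structure at the maps $\Gamma^1\wedge s_+$, where $s$ ranges over the Segal maps. ∎
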